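\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,etoolbox}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\AtEndEnvironment{example}{\null\hfill$\blacktriangle$}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\CC}{\textnormal{C}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\lin}{\textnormal{lin}}
\tikzset{vtx/.style={circle,draw,inner sep=0pt,minimum size=1.9em},
 relay/.style={vtx,fill=black!13},
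 safe/.style={->,>=stealth}, vuln/.style={safe,dashed},
 lab/.style={fill=white,inner sep=2pt,font=\small}}

\title{\textbf{A Short Proof that Cut-Set Bounds\\ Are Not Tight for Restricted Adversaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beemer, K\i l\i\c{c} and Ravagnani proved that, when an adversary is confined to part of a network, the Singleton cut-set bound on the 1-shot capacity can be unattainable over every alphabet, and linear network codes can fail to achieve capacity. We give a short, self-contained proof. The strict upper bounds all come from one pigeonhole lemma, which shows that some node must spend an output word on signaling an attack. The lemma replaces a packing bound, separate arguments for three families of networks, and a reduction through 3-level and 2-level networks. We also give a short proof of their Double-Cut-Set Bound when the first cut is an antichain, and we show with a seven-edge network that this bound is false for arbitrary cuts.
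\end{abstract}

\section*{Introduction}

The links of a communication network are seldom equally exposed to tampering. If an adversary may attack any $t$ edges, then the amount of information that can be multicast without error over a suitable alphabet is determined by the minimum cut; see~\cite{YC06,CY06}. Ravagnani and Kschischang~\cite{RK} studied cut-set bounds for an adversary who must choose those $t$ edges from a prescribed set. Beemer and Ravagnani~\cite{BR} then found a small network, the Diamond Network, whose capacity stays below the resulting Singleton bound for every alphabet.

In \textit{Network Decoding}~\cite{BKR}, Beemer, K\i l\i\c{c} and Ravagnani showed that the same happens for three infinite families of networks, and they computed the exact capacity of a two-terminal example. They also exhibited two families that do attain the bound, and they separated linear from non-linear network codes. These results make up the claims of their abstract. We regard them as the main theorem of~\cite{BKR} and prove them, for all alphabets and all parameters, as Theorem~\ref{thm:main} below. Our statement numbers and comments refer to the arXiv text of~\cite{BKR}.

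Most of the work in the original proof goes into the upper bounds. The Diamond Network is handled by a quadratic counting inequality~\cite{BR}. One family is handled by a normal form for the network code, a packing bound, and a further volume estimate~\cite[Lemma~5.5 to Theorem~5.9]{BKR}. The other two have proofs of their own~\cite[Theorems~5.15 and~5.16]{BKR}. The two-terminal example is reduced to the Diamond Network through the Double-Cut-Set Bound and an auxiliary 3-level network. Later work is more precise and treats one family at a time: Kurz~\cite{Kurz} turns Family~B into a covering problem, and Hojny, K\i l\i\c{c}, Kurz and Ravagnani~\cite{HKKR} determine the capacity of Family~E by an analysis that depends on the parity of~$t$. We do not recover those finer results.

Here the five upper bounds follow from a single lemma about one function and one pair of intersecting Hamming balls. Its closest antecedents are the proof of~\cite[Theorem~5.16]{BKR} and two observations in~\cite{Kurz}; Remark~\ref{rem:credit} says what we take from each. On the side of achievability, a cancellation step replaces the longest of the schemes needed for the theorem.

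The general tool of~\cite{BKR}, the Double-Cut-Set Bound, is not needed in our proof, but we treat it as well. It cannot be proved in the generality in which it is stated, because it has a counterexample. We prove it when the first cut is an antichain. The cut used in~\cite{BKR} for the two-terminal example is not an antichain, so our direct argument also closes a gap in the computation of that capacity.

Section~\ref{sec:motiv} explains the idea on the two-terminal example, and Section~\ref{sec:model} fixes the model and states the main theorem. Its proof occupies Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:double} concerns the Double-Cut-Set Bound, and Section~\ref{sec:open} lists two open problems. None of our proofs relies on an outside result.

\section{Problem Statement and Motivation}\label{sec:motiv}

Let $\mN_0$ be the network of Figure~\ref{fig:N0}, which is the opening example of~\cite{BKR}. The source $S$ wants to send the same message to $T_1$ and $T_2$. Each edge carries one of $q$ symbols, and an adversary may change the symbol on one edge of
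$$\mU_0=\{e_1,e_2,e_3,e_4,e_6,e_7,e_9\}.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vtx] (S) at (0,0) {$S$};
\node[relay] (V1) at (2.4,1.4) {$V_1$};
\node[relay] (V2) at (2.4,-1.4) {$V_2$};
\node[relay] (V3) at (4.8,0) {$V_3$};
\node[relay] (V4) at (7.2,0) {$V_4$};
\node[vtx] (T1) at (9.6,1.4) {$T_1$};
\node[vtx] (T2) at (9.6,-1.4) {$T_2$};
\draw[vuln] (S) to[bend left=18] node[lab]{$e_1$} (V1);
\draw[vuln] (S) to[bend right=18] node[lab]{$e_2$} (V1);
\draw[vuln] (S) to[bend left=18] node[lab]{$e_3$} (V2);
\draw[vuln] (S) to[bend right=18] node[lab]{$e_4$} (V2);
\draw[safe] (V1) to node[lab]{$e_5$} (T1);
\draw[vuln] (V1) to node[lab]{$e_6$} (V3);
\draw[vuln] (V2) to node[lab]{$e_7$} (V3);
\draw[safe] (V2) to node[lab]{$e_8$} (T2);
\draw[vuln] (V3) to node[lab]{$e_9$} (V4);
\draw[safe] (V4) to node[lab]{$e_{10}$} (T1);
\draw[safe] (V4) to node[lab]{$e_{11}$} (T2);
\end{tikzpicture}
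\caption{The network $\mN_0$, with the edges of $\mU_0$ dashed.}\label{fig:N0}
\end{figure}

The adversary can put anything on $e_9$, so different messages must produce different symbols on $e_5$ when there is no attack. This allows at most $q$ messages. Now take two messages, and let $V_1$ receive on $e_1$ the symbol of the first and on $e_2$ the symbol of the second. This input can arise from either message. As we will see, the response of $V_1$ on $e_5$ then cannot be the symbol of \textit{any} message. One symbol is therefore used up as an alarm, and at most $q-1$ messages remain. The same reasoning gives all the strict bounds in the main theorem.

\section{Channels and Networks}\label{sec:model}

In this section we recall the model of~\cite{RK,BKR} and state the theorem to be proved.

\begin{notation}
The \textbf{alphabet} $\mA$ is a finite set of size $q\ge2$. For $u\in\mA^a$, the ball $B_t(u)$ consists of the words that differ from $u$ in at most $t$ coordinates. If $u$ and $v$ differ in at most $2t$ coordinates, then $B_t(u)\cap B_t(v)\ne\emptyset$.
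\end{notation}

\begin{definition}
A \textbf{channel} $\Omega$ assigns to each element $x$ of a finite input set a non-empty set $\Omega(x)$ of possible outputs. A non-empty set $\mC$ of inputs is \textbf{unambiguous} if the sets $\Omega(x)$, $x\in\mC$, are pairwise disjoint. We write $\CC_1(\Omega)$ for the maximum of $\log_q|\mC|$ over such sets.
\end{definition}

\begin{definition}
A \textbf{network} $\mN$ is a finite acyclic directed multigraph with a \textbf{source} $S$, from which every vertex can be reached, and a non-empty set of \textbf{terminals}, which are different from $S$ and have no outgoing edges. The other vertices are \textbf{intermediate nodes}. We denote by $\inn(V)$ and $\out(V)$ the sets of edges entering and leaving $V$. A \textbf{network code} $\mF$ consists of a function $\mF_V:\mA^{\inn(V)}\to\mA^{\out(V)}$ for each intermediate node $V$. It is \textbf{linear} if $\mA$ is a field and all these functions are $\mA$-linear.
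\end{definition}

Fix a set $\mU$ of \textbf{vulnerable} edges and an integer $t\ge0$. In a transmission, the source offers a word $x\in\mA^{\out(S)}$ to its outgoing edges. Each intermediate node $V$ applies $\mF_V$ to the word delivered to it and offers the result to its own outgoing edges. The adversary \textbf{attacks} at most $t$ edges of $\mU$ and chooses the symbols that they deliver. Every other edge delivers what it is offered. For each terminal $T$, the words that can be delivered on $\inn(T)$ define a channel with input $x$.

\begin{definition}
The (\textbf{1-shot}) \textbf{capacity} $\CC_1(\mN,\mA,\mU,t)$ is the maximum of $\log_q|\mC|$ over all network codes $\mF$ and all \textbf{outer codes} $\mC\subseteq\mA^{\out(S)}$ that are unambiguous at every terminal. Allowing only linear $\mF$, with $\mC$ still arbitrary, gives the \textbf{linear capacity} $\CC_1^\lin(\mN,\mA,\mU,t)$.
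\end{definition}

\begin{notation}
For positive integers $a_1,a_2,b_1,b_2$, the network $([a_1,a_2],[b_1,b_2])$ has one terminal $T$ and two intermediate nodes $V_1,V_2$, with $a_i$ edges from $S$ to $V_i$ and $b_i$ edges from $V_i$ to $T$. We put $\mU_S=\out(S)$ and $\mF_i=\mF_{V_i}$, and we write codewords as $x=(x',x'')\in\mA^{a_1}\times\mA^{a_2}$. Families A to E of~\cite{BKR} are
\begin{gather*}
\mathfrak A_t=([t,2t],[t,t]),\qquad \mathfrak B_s=([1,s+1],[1,s]),\qquad \mathfrak C_t=([t,t+1],[t,t]),\\
\mathfrak D_t=([2t,2t],[1,1]),\qquad \mathfrak E_t=([t,t+1],[1,1]).
\end{gather*}
The \textbf{Diamond Network} is $\mathfrak A_1$.
\end{notation}

The benchmark for these networks is the Singleton cut-set bound of~\cite{RK}. It is the minimum of $|\mE'\setminus\mU|+\max\{0,|\mE'\cap\mU|-2t\}$ over all terminals $T$ and all \textbf{edge-cuts} $\mE'$ between $S$ and $T$, that is, edge sets meeting every path from $S$ to $T$. In the situations below its value is $t$ for $\mathfrak A_t$, it is $s$ for $\mathfrak B_s$, and it is $1$ for $\mathfrak C_t$, $\mathfrak D_t$, $\mathfrak E_t$ and $\mN_0$.

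\begin{theorem}[see \cite{BR,BKR}]\label{thm:main}
For every alphabet $\mA$ and all integers $s,t\ge1$, the following hold.
\begin{enumerate}
\item $\CC_1(\mathfrak A_t,\mA,\mU_S,t)<t$, \ $\CC_1(\mathfrak B_s,\mA,\mU_S,1)<s$, \ and \ $\CC_1(\mathfrak E_t,\mA,\mU_S,t)<1$.
\item $\CC_1(\mathfrak A_1,\mA,\mU_S,1)=\CC_1(\mN_0,\mA,\mU_0,1)=\log_q(q-1)$.
\item $\CC_1(\mathfrak D_t,\mA,\mU_S,t)=1$. If $t\ge2$, then also $\CC_1(\mathfrak C_t,\mA,\mU_S,t)=1$.
\item If $\mA$ is a field, then $\CC_1^\lin(\mathfrak D_t,\mA,\mU_S,t)=\CC_1^\lin(\mathfrak E_t,\mA,\mU_S,t)=0$.
\end{enumerate}
\end{theorem}

In~\cite{BKR}, part~1 consists of Theorems~5.9, 5.15 and~5.16, part~2 of Theorems~3.1 and~7.9, part~3 of Theorems~6.8 and~6.11, and part~4 of Theorems~8.3 and~8.4.

\section{Upper Bounds}\label{sec:upper}

In this section we prove part~1 of Theorem~\ref{thm:main} and the upper bounds in part~2. In the next lemma, $f$ should be thought of as the function of a node, and $u_x$ as the word that this node receives when $x$ is sent and nothing is attacked.

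\begin{lemma}[Alarm Lemma]\label{lem:alarm}
Let $1\le b\le a<b+2t$ and $f:\mA^a\to\mA^b$. Let $(u_x)_{x\in\mC}$ be a finite family of words in $\mA^a$ such that
\begin{equation}\label{eq:sep}
f(z)\ne f(u_w)\quad\text{for all distinct $x,w\in\mC$ and all $z\in B_t(u_x)$.}
\end{equation}
Then $|\mC|\le q^b-1$.
\end{lemma}

\begin{proof}
We may assume $|\mC|>q^{b-1}$. Then there are $x\ne y$ such that $u_x$ and $u_y$ agree in their first $b-1$ coordinates. At most $2t$ coordinates remain, so there is a word $z\in B_t(u_x)\cap B_t(u_y)$. Every $w\in\mC$ differs from $x$ or from $y$, hence $f(z)\ne f(u_w)$ by~\eqref{eq:sep}. The words $f(u_w)$ are pairwise distinct, again by~\eqref{eq:sep}. Together with $f(z)$, they are $|\mC|+1$ distinct elements of~$\mA^b$.
\end{proof}

To apply the lemma, it suffices to describe two attacks that look the same to a terminal.

\begin{proposition}\label{prop:two}
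Let $\mN=([a_1,a_2],[b_1,b_2])$ with $a_1\le t$ and $b_2\le a_2<b_2+2t$. Then
$$\CC_1(\mN,\mA,\mU_S,t)\le\log_q(q^{b_2}-1).$$
\end{proposition}

\begin{proof}
Let $\mC$ be unambiguous for a network code $\mF$, and take $f=\mF_2$ and $u_x=x''$. Suppose that $f(z)=f(w'')$ with $x,w\in\mC$ and $z\in B_t(x'')$. The adversary can turn $x$ into $(x',z)$ and, since $a_1\le t$, can turn $w$ into $(x',w'')$. The terminal receives the same word in both cases, so $x=w$. Thus~\eqref{eq:sep} holds and Lemma~\ref{lem:alarm} applies.
\end{proof}

The hypotheses hold for $\mathfrak A_t$ and $\mathfrak E_t$, and for $\mathfrak B_s$ with $t=1$. This proves part~1 of Theorem~\ref{thm:main} and the upper bound for the Diamond Network.

\begin{proposition}\label{prop:N0}
We have $\CC_1(\mN_0,\mA,\mU_0,1)\le\log_q(q-1)$.
\end{proposition}

\begin{proof}
Let $\mC$ be unambiguous for a network code $\mF$. Let $f:\mA^2\to\mA$ be the $e_5$-coordinate of $\mF_{V_1}$, and let $u_x=(x_{e_1},x_{e_2})$. Suppose that $f(z)=f(u_w)$ with $x,w\in\mC$ and $z\in B_1(u_x)$. First send $x$, and attack $e_1$ or $e_2$ so that $V_1$ receives $z$. Let $c$ be the symbol then delivered by $e_9$. Next send $w$, and attack $e_9$ so that it delivers $c$. In both transmissions $e_5$ delivers $f(z)$ and $V_4$ receives $c$. Hence $T_1$ receives the same word, and $x=w$. Lemma~\ref{lem:alarm} applies with $(a,b,t)=(2,1,1)$.
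\end{proof}

\begin{remark}\label{rem:credit}
The pigeonhole step in Lemma~\ref{lem:alarm} is Singleton's~\cite{Sing}. Evaluating $\mF_2$ at a point common to two balls is the idea of the proof for Family~A in~\cite[Theorem~5.16]{BKR}. There the point is found by a volume estimate, and the proof ends with a surjectivity argument and a case distinction. For Family~B, Kurz derives condition~\eqref{eq:sep} on the way to his covering theorem, and later applies the Singleton bound to the words $x''$; see~\cite[Sections~3 and~5]{Kurz}. What we add is that~\eqref{eq:sep} alone forces an extra output word, for all parameters in Lemma~\ref{lem:alarm}. Since the condition involves a single function, it can be checked directly in each network, with no analysis of the other nodes and no reduction to a smaller network.
\end{remark}

\section{Lower Bounds and Linear Capacity}\label{sec:lower}

We now finish the proof of Theorem~\ref{thm:main}. The scheme for $\mathfrak C_t$ uses the cancellation step of the Boyer--Moore majority vote~\cite{BM}. It replaces the decomposition into Hamming shells, and the separate case $q=t=2$, in~\cite[Theorem~6.8]{BKR}. The other schemes and the proof of part~4 are those of~\cite{BR,BKR} up to small changes, and are included for completeness. Fix a symbol $*\in\mA$. In every scheme, the source sends one symbol $c$ on all of its edges.

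\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By Section~\ref{sec:upper}, it remains to transmit any $c\ne*$. Let $g(u,v)=u$ if $u=v$, and $g(u,v)=*$ otherwise. A node that applies $g$ to two source edges outputs $c$ or $*$, and it outputs $*$ only if the single attack was spent on one of these two edges.

In $\mathfrak A_1$, let $V_1$ forward its input and let $V_2$ apply $g$. Either $V_2$ outputs $c$, or it outputs $*$ and $V_1$ outputs $c$.

In $\mN_0$, let $V_1$ and $V_2$ apply $g$ and send the result on both outgoing edges. Let $V_3$ forward the symbol from $e_6$, unless this is $*$, in which case it forwards the symbol from $e_7$. Let $V_4$ copy its input. For $i\in\{1,2\}$, terminal $T_i$ receives $c$ or $*$ from $V_i$. In the second case the attack was on $\inn(V_i)$. Then $V_3$ receives one $*$ and one $c$, and $T_i$ receives $c$ from $V_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
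In $\mathfrak C_t$, two codewords with the same first coordinate differ in at most $2t$ places, so the adversary can turn them into the same word. In $\mathfrak D_t$, the adversary can always turn $x''$ and $y''$ into the same word, so distinct codewords must satisfy $\mF_1(x')\ne\mF_1(y')$. In both cases an unambiguous code has at most $q$ elements. It remains to transmit any $c\in\mA$.

In $\mathfrak C_t$, let $V_1$ forward its input. If the $t+1$ inputs of $V_2$ are all equal, then they equal $c$, and $V_2$ outputs $(c,\ldots,c)$. Otherwise $V_2$ discards two unequal inputs and outputs the other $t-1\ge1$, followed by a padding symbol that makes the word non-constant. The terminal can tell the two cases apart. In the second, at least one wrong symbol has been discarded. Ignoring the padding, the terminal holds $2t-1$ symbols of which at most $t-1$ are wrong, and it takes the majority.

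In $\mathfrak D_t$, let each node output the symbol that occurs more than $t$ times among its inputs, or $*$ if there is none. Each output is $c$ or $*$. One of the nodes sees fewer than $t$ errors and outputs $c$. The terminal therefore decodes to a received symbol other than $*$ if there is one, and to $*$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
In both families, $\mF_1$ and $\mF_2$ are linear forms. A linear form can be given any value in its image by changing at most one coordinate of its argument. Hence, for any codewords $x$ and $y$, the terminal can receive $(\mF_1(x'),\mF_2(y''))$ from $x$ after one attack on $\inn(V_2)$, and from $y$ after one attack on $\inn(V_1)$. An unambiguous code thus has a single element.
\end{proof}

\section{The Double-Cut-Set Bound}\label{sec:double}

In this section we turn to the bound that~\cite{BKR} uses to pass from arbitrary networks to 2-level ones. We first recall the objects in its statement.

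\begin{definition}
We write $e'\preccurlyeq e$ if some directed path has first edge $e'$ and last edge $e$. An \textbf{antichain} is a set of pairwise incomparable edges. An edge set $\mE_1$ \textbf{precedes} an edge set $\mE_2$ if every path that starts at $S$ and ends with an edge of $\mE_2$ meets $\mE_1$. The \textbf{immediate predecessors} of $e\in\mE_2$ are the maximal elements of $\{e'\in\mE_1 : e'\preccurlyeq e\}$.
\end{definition}

\begin{notation}\label{not:double}
Let $\mE_1$ and $\mE_2$ be edge-cuts between $S$ and a terminal $T$ of $\mN$, with $\mE_1$ preceding $\mE_2$, and put $\mU_1=\mU\cap\mE_1$. Given $\mF$, start from an edge of $\mE_2$ and substitute the node functions backwards, stopping at the edges of $\mE_1$. Since $\mE_1$ precedes $\mE_2$, this defines a map $\Phi_\mF:\mA^{\mE_1}\to\mA^{\mE_2}$. When only edges of $\mE_1$ are attacked, it sends the word delivered on $\mE_1$ to the word delivered on $\mE_2$. The channel from $\mE_1$ to $\mE_2$ is
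$$\Omega_\mF(u)=\{\Phi_\mF(z) : \text{$z$ differs from $u$ in at most $t$ coordinates, all in $\mU_1$}\};$$
compare~\cite[Example~7.4 and the proof of Corollary~7.7]{BKR}.

The 3-level network $\mN'$ has a first layer of nodes indexed by $\mE_1$, each with one edge from the source, and a second layer indexed by $\mE_2$, each with one edge to the terminal. There is an edge from $e'$ in the first layer to $e$ in the second when $e'$ is an immediate predecessor of $e$. Contracting each connected component of this bipartite graph to one node gives the 2-level network $\mN''$. In both networks we identify the source edges with $\mE_1$.
\end{notation}

\begin{theorem}[Double-Cut-Set Bound for antichains]\label{thm:double}
In the setting of Notation~\ref{not:double}, suppose that $\mE_1$ is an antichain. Then
$$\CC_1(\mN,\mA,\mU,t)\le\max_\mF\,\CC_1(\Omega_\mF)\le\CC_1(\mN',\mA,\mU_1,t)\le\CC_1(\mN'',\mA,\mU_1,t).$$
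\end{theorem}

\begin{proof}
Let $\mC$ be unambiguous for $\mF$, and consider only attacks on $\mU_1$. As $\mE_1$ is an antichain, the word $u_x$ offered to $\mE_1$ depends on the codeword $x$ and not on the attack. So when $x$ is sent, the adversary can have any word of $\Omega_\mF(u_x)$ delivered on $\mE_2$.

Two such transmissions that agree on $\mE_2$ also agree on $\inn(T)$. Otherwise, tracing a disagreement backwards from $T$ gives a path to $T$ that avoids $\mE_2$, and whose first edge $e$ leaves $S$ or lies in $\mU_1$. In the latter case, prepend a path from $S$ to the tail of $e$. The added path avoids the antichain $\mE_1$, and hence avoids $\mE_2$. Either way we contradict the fact that $\mE_2$ is an edge-cut. The sets $\Omega_\mF(u_x)$, $x\in\mC$, are therefore pairwise disjoint, which gives the first inequality.

The $e$-coordinate of $\Phi_\mF$ depends only on the edges $e'\in\mE_1$ with $e'\preccurlyeq e$, and in an antichain all of these are immediate predecessors. So $\mN'$ realizes $\Omega_\mF$ if its first layer copies and its second layer evaluates $\Phi_\mF$. Finally, each intermediate node of $\mN''$ can simulate the component that it replaces.
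\end{proof}

The bound is stated in~\cite[Theorem~7.6 and Corollary~7.7]{BKR} for arbitrary $\mE_1$, and~\cite[Remark~7.5]{BKR} expressly allows cuts that are not antichains. The next example shows that it fails in that generality, over every alphabet.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vtx] (S) at (0,0) {$S$};
\node[relay] (V1) at (2.6,1.2) {$V_1$};
\node[relay] (W) at (2.6,-1.2) {$W$};
\node[relay] (V2) at (5.4,-1.2) {$V_2$};
\node[vtx] (T) at (8,0) {$T$};
\draw[vuln] (S) to node[lab]{$e_1$} (V1);
\draw[safe] (S) to node[lab]{$e_2$} (W);
\draw[safe] (V1) to node[lab]{$e_3$} (W);
\draw[safe] (V1) to node[lab]{$e_4$} (T);
\draw[vuln] (W) to[bend left=20] node[lab]{$e_5$} (V2);
\draw[vuln] (W) to[bend right=20] node[lab]{$e_6$} (V2);
\draw[safe] (V2) to node[lab]{$e_7$} (T);
\end{tikzpicture}
\caption{The network $\mN_1$ of Example~\ref{ex:counter}.}\label{fig:N1}
\end{figure}

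\begin{example}\label{ex:counter}
In the network $\mN_1$ of Figure~\ref{fig:N1}, take $t=1$, $\mU=\mE_1=\{e_1,e_5,e_6\}$ and $\mE_2=\{e_4,e_7\}$. Both sets are edge-cuts, and $\mE_1$ precedes $\mE_2$. The only immediate predecessor of $e_4$ is $e_1$, and those of $e_7$ are $e_5$ and $e_6$. Thus $\mN''$ is the Diamond Network, and every $\Omega_\mF$ is the channel of some network code for it. The last three terms in Theorem~\ref{thm:double} are then at most $\log_q(q-1)$, by Proposition~\ref{prop:two}.

Nevertheless, $\CC_1(\mN_1,\mA,\mU,1)\ge1$. Identify $\mA$ with $\mathbb Z/q\mathbb Z$ and send any $c$ on $e_1$ and $e_2$. Node $V_1$ copies the symbol $r$ that it receives onto $e_3$ and $e_4$. Node $W$ sends $c-r$ on $e_5$ and $e_6$. Node $V_2$ outputs the common value of its inputs, or $0$ if they differ. If $r\ne c$, then the attack was spent on $e_1$, and $V_2$ outputs $c-r$. If $r=c$, then at least one input of $V_2$ is $0$, and $V_2$ outputs $0=c-r$. In both cases $T$ recovers $c$ by adding its two symbols.
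\end{example}

\begin{remark}
The proof of~\cite[Theorem~7.6]{BKR} treats an attack on one edge of $\mE_1$ as leaving the other edges of $\mE_1$ unchanged. In Example~\ref{ex:counter}, the edge $e_3$ crosses the cut backwards and invalidates this step. That such feedback edges can help against an adversary is known from Kim, Ho, Effros and Avestimehr~\cite{KHEA}, and antichain cuts already appear in~\cite{YC06}. Channel capacities are taken to base~$2$ in~\cite{BKR}. This convention only weakens the first inequality of Theorem~\ref{thm:double}, and for $q=2$ the example is unaffected by it.
\end{remark}

\begin{remark}
Both applications of the bound in~\cite{BKR} have correct conclusions. In~\cite[Example~7.10]{BKR} the first cut is an antichain and $\mN''=\mathfrak B_3$, so Theorem~\ref{thm:double} and Proposition~\ref{prop:two} show that the capacity is less than~$3$. For $\mN_0$, the first cut used in~\cite[Example~7.8]{BKR} is $\{e_1,e_2,e_9\}$, in which $e_1\preccurlyeq e_9$. That case is covered by Proposition~\ref{prop:N0}.
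\end{remark}

\section{Conclusions and Future Research Directions}\label{sec:open}

We derived the strict capacity bounds of~\cite{BKR} from one observation: a node whose input is consistent with two messages must answer with a word that belongs to no message, provided that the adversary could have controlled everything else the terminal sees. We also proved the Double-Cut-Set Bound for antichains and showed that it fails for general cuts. Two problems remain open here.
\begin{enumerate}
\item Lemma~\ref{lem:alarm} produces one alarm word. This is sharp for $\mathfrak A_1$ and $\mN_0$, but larger networks can need more~\cite{Kurz,HKKR}. It would be useful to count them by an argument that applies to Families A, B and E at once.
\item Theorem~\ref{thm:double} excludes feedback across the first cut. It would be interesting to have an equally explicit bound that accounts for such feedback and is sharp for $\mN_0$ and $\mN_1$.
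\end{enumerate}

\end{document}
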